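\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{theoremD}{Theorem D}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\def\R{{\mathbb R}}
\def\Q{{\mathbb Q}}
\def\N{{\mathbb N}}
\def\T{{\mathbb T}}
\def\Z{{\mathbb Z}}
\def\cont{{\mathfrak c}}
\def\NN{{\mathcal N}}
\def\PP{{\mathcal P}}
\def\OO{{\mathcal O}}
\def\BB{{\mathcal B}}
\def\DLM{densely locally minimal}
\def\HLM{hereditarily locally minimal}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Aut}{Aut}
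\DeclareMathOperator{\Inn}{Inn}

\begin{document}

\title{The structure of densely locally minimal groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A topological group is densely (locally) minimal when each of its dense subgroups is (locally) minimal. Xi, Dikranjan, Shlossberg and Toller determined the \DLM\ abelian groups that are compact or connected locally compact. We classify all \DLM\ locally compact abelian groups. Without commutativity, we prove that every $\sigma$-compact, locally compact, \DLM\ group is metrizable, and that a locally compact group with finitely many connected components is \DLM\ exactly when it is a Lie group. We also prove that every densely minimal abelian group is hereditarily minimal. Together with a compact counterexample, these results answer the three questions posed by those authors.
\end{abstract}

\maketitle

\section{Introduction}

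Throughout, topological groups are Hausdorff. A group $(G,\tau)$ is \emph{minimal} if $\tau$ contains no other Hausdorff group topology. Following Morris and Pestov \cite{MP}, it is \emph{locally minimal} if it has an identity neighborhood that is not an identity neighborhood in any strictly coarser Hausdorff group topology. Locally compact groups and subgroups of Lie groups are locally minimal. One calls $G$ \emph{hereditarily (locally) minimal} if all its subgroups are (locally) minimal, and \emph{densely (locally) minimal} if all its dense subgroups are.

The subject goes back to Prodanov \cite{P}, who showed that hereditary minimality singles out the groups $\Z_p$ of $p$-adic integers among the infinite compact abelian groups. The local version is due to Xi, Dikranjan, He and Xiao.

\begin{fact}\cite{DHXX}\label{f:HLM}
A locally compact group that is abelian or connected is \HLM\ if and only if it is a Lie group or has an open subgroup isomorphic to some $\Z_p$.
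\end{fact}

Xi, Dikranjan, Shlossberg and Toller then showed that in two cases it is enough to test the dense subgroups.

\begin{fact}\cite[Theorems A and B]{XDST}\label{f:old}
Let $G$ be an abelian group that is compact, or connected and locally compact. If $G$ is \DLM, then it is \HLM.
\end{fact}

They also observed that this fails for general locally compact abelian groups, because Khan \cite{KH} had described non-discrete ones with no proper dense subgroup. Our first result settles the general case. We write $G[m]=\{x\in G: mx=0\}$.

\begin{theoremA}
A locally compact abelian group $G$ is \DLM\ if and only if one of the following holds:
\begin{enumerate}[(a)]
\item $G$ is a Lie group;
\item $G$ has an open subgroup isomorphic to $\Z_p$ for some prime $p$;
\item $G$ has an open subgroup of finite exponent, and for every prime $p$ there is an integer $k\geq 0$ such that $G[p^k]+pG$ is open in $G$ and $p^kG\cap G[p]$ is open in $G[p]$.
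\end{enumerate}
\end{theoremA}

Khan's groups are those satisfying (c) with $k=0$ for all $p$. They do not exhaust (c), as Example \ref{ex:new} shows. Theorem A implies that Fact \ref{f:old} holds for all $\sigma$-compact locally compact abelian groups (Corollary \ref{c:sigma}).

We next drop commutativity. The Heisenberg group over $\Z_p$ is densely minimal \cite{XDST}, so the description in Fact \ref{f:HLM} does not extend to compact \DLM\ groups. Metrizability does extend, with no algebraic hypothesis.

\begin{theoremB}
Every $\sigma$-compact, locally compact, \DLM\ group is metrizable. In particular, every compact \DLM\ group is metrizable.
\end{theoremB}

Here $\sigma$-compactness cannot be omitted (Example \ref{ex:new}). When the density of the group is smaller than its weight, Theorem B follows from a standard counting argument (cf.\ \cite{ACDD1}). That argument is not available when the weight is a strong limit cardinal, and we construct the required dense subgroup by transfinite recursion.

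Theorem B makes Baire category arguments available, and these lead to the next result. We say that $G$ has \emph{no small normal subgroups} if some identity neighborhood contains no non-trivial closed normal subgroup. The identity component of $G$ is denoted by $c(G)$.

\begin{theoremC}
Let $G$ be a locally compact group.
\begin{enumerate}
\item If $G$ is $\sigma$-compact and $c(G)$ is not solvable, then $G$ is \DLM\ if and only if it has no small normal subgroups.
\item Suppose that $G/c(G)$ is finite, or that $G/c(G)$ is compact and $c(G)$ is not solvable. Then the following conditions are equivalent:
\begin{enumerate}[(a)]
\item $G$ is \HLM;
\item $G$ is \DLM;
\item $G$ is a Lie group.
\end{enumerate}
\end{enumerate}
\end{theoremC}

The connected case of (2) answers \cite[Question 5.1]{XDST} affirmatively. Non-solvability is the right hypothesis: every connected solvable Lie group is the identity component of a locally compact \DLM\ group $G$ that has $G/c(G)$ compact and is not a Lie group (Example \ref{ex:solv}). The same example answers \cite[Question 5.6]{XDST} negatively.

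Finally, \cite[Theorem C]{XDST} shows that dense and hereditary minimality agree for locally compact abelian groups. We remove local compactness, which answers both parts of \cite[Question 5.3]{XDST}. A group is \emph{totally minimal} if all its Hausdorff quotients are minimal.

\begin{theoremD}
For a topological abelian group $G$, the following conditions are equivalent:
\begin{enumerate}[(a)]
\item $G$ is hereditarily minimal;
\item every dense subgroup of $G$ is totally minimal;
\item $G$ is densely minimal.
\end{enumerate}
\end{theoremD}

Theorems A--D are proved in Sections \ref{s:A}--\ref{s:D}, in this order. Section \ref{s:open} contains Example \ref{ex:solv} and the problems that remain open.

\section{Notation and preliminary results}

We write $\Z(n)$ for the cyclic group of order $n$, $\Z(p^\infty)$ for the Pr\"ufer group, viewed inside the circle group $\T$, and $\cont$ for $2^\omega$. An abelian group $G$ has torsion part $t(G)$ and torsion-free rank $r_0(G)$, and it is \emph{bounded} if it has finite exponent. The symbol $\dim$ refers to vector spaces over $\Z(p)$. The weight and density of a topological group are $w(G)$ and $d(G)$, and $\widehat G$ is the Pontryagin dual. Lie groups may have any number of components. We use the basic structure theory in \cite{Fuc,HR,HM} freely.

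A subgroup $H\leq G$ is \emph{essential} if it meets every non-trivial closed normal subgroup of $G$ non-trivially. It is \emph{locally essential} if this holds for all such subgroups inside some fixed identity neighborhood. The following criterion is used throughout.

\begin{fact}\cite{B,ACDD}\label{f:crit}
A dense subgroup $H$ of a topological group $G$ is (locally) minimal if and only if $G$ is (locally) minimal and $H$ is (locally) essential in $G$.
\end{fact}

\begin{fact}\label{f:three}
A compact abelian group that is not a Lie group contains a copy of $\Z_p$, of $\Z(p)^\omega$, or of $\prod_{p\in\pi}\Z(p)$ for an infinite set $\pi$ of primes.
\end{fact}

Indeed, such a group has an infinite profinite subgroup \cite{DSh}. If no $\Z_p$ is present, the Sylow subgroups of this subgroup are torsion, hence bounded. Then either one of them is infinite or infinitely many are non-trivial.

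The next lemma supplies dense subgroups in the abelian case. Related constructions with independent sets are used in \cite{HPZ} to avoid subgroups of size less than $\cont$ in separable groups.

\begin{lemma}\label{l:avoid}
Let $\lambda$ be an infinite cardinal, $G$ an abelian group, and $B\leq G$ with $|B|\leq\lambda\leq r_0(G/B)$. Given proper subgroups $S_\alpha$ ($\alpha<\lambda$) of $G$, there is $H\leq G$ such that $H\cap B=0$, $G/H$ is divisible, and no $S_\alpha$ contains $H$.
\end{lemma}

\begin{proof}
Choose recursively elements $d_\alpha\notin S_\alpha$ and $e_\alpha$ ($\alpha<\lambda$) that together are $\Z$-linearly independent modulo $B$. This is possible because, at each step, the elements that depend modulo $B$ on the earlier choices form a proper subgroup, and no group is the union of two proper subgroups.

Embed $B$ in a divisible group $D$ with $|D|\leq\lambda$. There is a homomorphism from $B\oplus\bigoplus_\alpha\langle d_\alpha\rangle\oplus\bigoplus_\alpha\langle e_\alpha\rangle$ to $D$ that is the identity on $B$, kills all $d_\alpha$, and maps $\{e_\alpha:\alpha<\lambda\}$ onto $D$. Extend it to $G$, and let $H$ be the kernel.
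\end{proof}

In the non-abelian case we choose generators generically, in the manner of Epstein \cite{Ep}. A group word $v$ in $n$ variables is also regarded as a map $G^n\to G$.

\begin{lemma}\label{l:baire}
Let $G$ be a second countable locally compact group and $Z\subseteq G$. If $v^{-1}(Z)$ is meager for every word $v$, then $G$ has a dense subgroup disjoint from $Z$.
\end{lemma}

\begin{proof}
In the Polish space $G^\omega$, the sequences with dense range form a comeager set. So do the sequences $(g_i)$ with $v(g_1,\dots,g_n)\notin Z$, for each of the countably many words $v$. A sequence in all these sets generates the required subgroup.
\end{proof}

\section{Proof of Theorem A}\label{s:A}

We first treat the groups with a bounded open subgroup.

\begin{lemma}\label{l:disc}
Let $A$ be a locally compact abelian group, $p$ a prime, and $B$ a non-open subgroup containing $pA$. Then some discontinuous homomorphism $A\to\Z(p)$ vanishes on $B$.
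\end{lemma}

\begin{proof}
Otherwise $B$ is an intersection of closed kernels, so $A/B$ is a non-discrete locally compact group of exponent $p$. It contains a copy of $\Z(p)^\omega$. Take a non-zero linear functional on this copy that vanishes on the direct sum $\Z(p)^{(\omega)}$, and extend it to $A/B$. The result is discontinuous, a contradiction.
\end{proof}

\begin{proposition}\label{p:bounded}
A locally compact abelian group $G$ with a bounded open subgroup is \DLM\ if and only if it satisfies condition (c) of Theorem A.
\end{proposition}

\begin{proof}
The group $G$ is totally disconnected, so its bounded compact open subgroups form a base at $0$. Fix one of them, say $U$. Every non-trivial subgroup of $U$ contains a subgroup of prime order, and only finitely many primes occur. Hence
\begin{equation}\label{e:socle}
H\leq G \text{ is locally essential}\iff H\cap G[p]\text{ is open in }G[p]\text{ for every prime }p.
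\end{equation}

Assume (c). Let $H$ be dense, let $p$ be a prime, and take $k$ as in (c). The abstract group $Q=G/H$ is bounded, since $H+U=G$. From $H+G[p^k]+pG=G$ we get $p^kQ=p^{k+1}Q$. Thus $p^kQ$ is bounded and $p$-divisible, so it has no element of order $p$. Therefore $H\supseteq p^kG\cap G[p]$, and $H$ is locally essential by \eqref{e:socle}.

Conversely, let $G$ be \DLM\ and let $p$ be a prime. For large $k$ we have $U\subseteq G[p^k]+pG$, so there is a least $k$ for which $G[p^k]+pG$ is open. Suppose that $p^kG\cap G[p]$ is not open in $G[p]$. Then $k\geq1$. Let $E$ be the group of all abstract homomorphisms $G\to\Z(p^k)$, and consider its subgroups
\[
E_1=\{f: p^{k-1}f\text{ is continuous}\},\qquad E_2=\{f: f|_{G[p]}\text{ is continuous}\}.
\]
We show that both are proper. Note that every character of a subgroup of $G/p^kG$ extends to a homomorphism $G/p^kG\to\Z(p^k)$.

By the choice of $k$ and Lemma \ref{l:disc}, a discontinuous $\chi:G\to\Z(p)$ vanishes on $G[p^{k-1}]+pG$. The rule $p^{k-1}x\mapsto\chi(x)$ defines a character of $p^{k-1}G/p^kG$. Extending it gives $f\in E$ with $p^{k-1}f=\chi$, so $E_1\neq E$. Lemma \ref{l:disc} also gives a discontinuous character of $G[p]$ vanishing on $p^kG\cap G[p]$. It extends to a member of $E$, so $E_2\neq E$.

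Pick $f\in E\setminus(E_1\cup E_2)$. For every open subgroup $V$ we have $p^{k-1}f(V)\neq0$, so $f(V)=\Z(p^k)$ and $V+\ker f=G$. Thus $\ker f$ is dense. Since $f\notin E_2$, it is not locally essential by \eqref{e:socle}, a contradiction.
\end{proof}

\begin{proposition}\label{p:unbounded}
Let $G$ be an abelian topological group with an open subgroup $G_1=\R^n\times K$, where $K$ is compact. If $N\leq K$ is closed and metrizable and $G_1/N$ is unbounded, then some dense subgroup of $G$ meets $N$ trivially.
\end{proposition}

\begin{proof}
Choose countably many continuous characters of $K$ that separate the points of $N$. If $n=0$, choose also, for each $m\geq1$, a continuous character $\chi_m$ with $\chi_m(N)=0$ and $m\chi_m\neq0$. Let $M\leq K$ be the common kernel of all these characters. Then $M\cap N=0$, the group $G_1/M$ is second countable, and $G_1/(M+N)=\R^n\times K/(M+N)$ is unbounded. The last group has torsion-free rank at least $\cont$, as do $\R$ and all unbounded compact abelian groups.

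Apply Lemma \ref{l:avoid}, with $\lambda=\cont$, to $G_1/M$, its subgroup $(M+N)/M$, and the family of all its proper closed subgroups. Taking the preimage, we obtain a dense subgroup $H_1$ of $G_1$ with $H_1\cap N=0$ and $G_1/H_1$ divisible. Being divisible, $G_1/H_1$ has a complement $H/H_1$ in $G/H_1$. Then $H+G_1=G$ and $H\cap G_1=H_1$. So $H$ is dense in $G$ and $H\cap N=0$.
\end{proof}

\noindent{\bf Proof of Theorem A.}
Each of (a), (b), (c) is sufficient, by Fact \ref{f:HLM} and Proposition \ref{p:bounded}. For the converse, by Proposition \ref{p:bounded} we may assume that $G$ has no bounded open subgroup. Suppose that (a) and (b) fail. Take an open subgroup $G_1=\R^n\times K$ with $K$ compact. Then $G_1$ is unbounded and $K$ is not a Lie group.

We claim that $K$ has an infinite metrizable profinite subgroup $N$ with $G_1/N$ unbounded. We go through the cases of Fact \ref{f:three}.
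\begin{itemize}
\item If $K$ contains $\Z(p)^\omega$, take this subgroup as $N$.
\item If $K$ contains $\prod_{p\in\pi}\Z(p)$, take the subproduct over an infinite subset of $\pi$ with infinite complement.
\item If $K$ contains $N_0\cong\Z_p$, take $N=N_0$ unless $mG_1\subseteq N_0$ for some $m\geq1$. In that event $n=0$, and $N_0\oplus K[m]=\{x\in K:mx\in mN_0\}$ is open. Since (b) fails, $K[m]$ is infinite. It therefore contains some $\Z(q)^\omega$, and the first case applies.
\end{itemize}
By Proposition \ref{p:unbounded}, some dense subgroup of $G$ meets $N$ trivially. It is not locally essential, because $N$ has arbitrarily small non-trivial closed subgroups. So $G$ is not \DLM. \qed

\begin{corollary}\label{c:sigma}
A $\sigma$-compact locally compact abelian group is \DLM\ if and only if it is \HLM.
\end{corollary}

\begin{proof}
By Fact \ref{f:HLM} and Theorem A, it suffices to show that a $\sigma$-compact $G$ satisfying (c) is discrete. Let $U$ be a bounded compact open subgroup, and let $p,k$ be as in (c). By the open mapping theorem, the map $G[p^k]\times G\to G$, $(a,x)\mapsto a+px$, is open. By induction, $G[p^k]+p^nU$ is open for all $n$, and so has countable index. Hence $p^kG/p^{k+n}U$ is countable. For large $n$ the group $p^{k+n}U$ has no element of order $p$, so $p^kG\cap G[p]$ is countable. As it is open in $G[p]$, the locally compact group $G[p]$ is discrete. Thus $U[p]$ is finite for every $p$, and $U$ is finite.
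\end{proof}

\begin{example}\label{ex:new}
Let $\kappa$ be an infinite cardinal, $A=\Z(p^3)\times\Z(p)$ and $C=\langle(p,1)\rangle\leq A$. Topologize $G=A^\kappa$ so that the compact group $U=C^\kappa$ is open. Then $U\subseteq G[p]+pG$ and $U[p]\subseteq pG$. So (c) holds with $k=1$ at $p$ and $k=0$ at the other primes, and $G$ is \DLM. Since $U\cap pG=pU$ is not open, Lemma \ref{l:disc} gives a dense subgroup of index $p$. Thus $G$ is not one of Khan's groups. It is not \HLM, by Fact \ref{f:HLM}, and it is not metrizable when $\kappa>\omega$.
\end{example}

\section{Proof of Theorem B}\label{s:B}

In this section $G$ is a $\sigma$-compact locally compact group. Let $\NN$ be the family of compact normal subgroups $L$ with $G/L$ second countable. Every $L\in\NN$ is a $G_\delta$-set.

\begin{fact}\label{f:card}\
\begin{enumerate}
\item (Kakutani--Kodaira, see \cite[Theorem 8.7]{HR}) Every identity neighborhood of $G$ contains a member of $\NN$.
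\item \cite{Sh} An infinite compact group $P$ contains a subspace homeomorphic to $\{0,1\}^{w(P)}$.
\item (see \cite[\S3]{Co}) If $P$ is a compact group, $\lambda$ is infinite and $w(P)\leq2^\lambda$, then $d(P)\leq\lambda$.
\end{enumerate}
\end{fact}

By (1), statement (3) also holds for $\sigma$-compact locally compact groups.

For a compact normal subgroup $K$, put $\|K\|=\max\{w(G/K),\omega\}$. By (1), $K$ is the intersection of at most $\|K\|$ members of $\NN$. For $x\in G^n$ and $O\subseteq G^n$, we abbreviate $xK^n$ and $OK^n$ to $xK$ and $OK$. We call $O$ \emph{$K$-saturated} if $O=OK$. We allow $n=0$, in which case $G^n$ is a point. Compactness gives the following principle.
\begin{enumerate}
\item[($\dagger$)] If $K$ is the intersection of a downward directed family $\mathcal K$ of compact normal subgroups, then every $K$-saturated open set $O$ is a union of open sets, each of which is $K'$-saturated for some $K'\in\mathcal K$.
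\end{enumerate}
Indeed, $O$ is the union of the open sets $\{x:xK'\subseteq O\}$. It follows that $\|\bigcap_iK_i\|\leq\sum_i\|K_i\|$ for every non-empty family of compact normal subgroups.

For an uncountable regular cardinal $\rho$ and $O\subseteq G^n$, define
\[
c_\rho(O)=\bigcap\{OK: K\text{ compact normal},\ \|K\|<\rho\}.
\]
This set increases with $O$ and decreases as $\rho$ grows.

Let $\Lambda$ be a set of ordinals and $k\in\N$, and order $\Lambda^k$ coordinatewise. By Dickson's lemma, every subset of $\Lambda^k$ has finitely many minimal elements, and each of its members lies above one of them. An \emph{antitone family} is a family $(O_t)_{t\in\Lambda^k}$ of open subsets of one power $G^n$ such that $O_t\supseteq O_{t'}$ whenever $t\leq t'$.

\begin{lemma}\label{l:key}
Let $\rho$ be an uncountable regular cardinal, and let $\OO$ be a union of fewer than $\rho$ antitone families.
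\begin{enumerate}
\item There is a compact normal subgroup $K$ with $\|K\|<\rho$ and $OK=c_\rho(O)$ for all $O\in\OO$.
\item There are fewer than $\rho$ distinct sets $c_\rho(O)$ with $O\in\OO$.
\end{enumerate}
In particular, $c_\rho(O)$ is open whenever $O$ is open.
\end{lemma}

\begin{proof}
(1) Let $\mathcal F=(O_t)_{t\in\Lambda^k}$ be one of the families, and let $B$ be a subset of the corresponding power of $G$. The set
\[
U(B,\mathcal F)=\{t: B\not\subseteq c_\rho(O_t)\}
\]
is upward closed. For each of its finitely many minimal elements $t$, choose $K'$ with $\|K'\|<\rho$ and $B\not\subseteq O_tK'$. Intersecting these subgroups with a member of $\NN$, we get a subgroup $K(B,\mathcal F)$ with $\|K(B,\mathcal F)\|<\rho$ and
\begin{equation}\label{e:witness}
B\not\subseteq O_tK(B,\mathcal F)\quad\text{for all }t\in U(B,\mathcal F).
\end{equation}

Start with any $K_0\in\NN$. Given $K_m$ with $\|K_m\|<\rho$, choose a base $\BB_m$ for the $K_m$-saturated open sets in the finite powers of $G$, with $|\BB_m|<\rho$. Let $K_{m+1}$ be the intersection of $K_m$ with all $K(B,\mathcal F)$ for $B\in\BB_m$. By regularity, $\|K_{m+1}\|<\rho$. Put $K=\bigcap_mK_m$ and $\BB=\bigcup_m\BB_m$. Then $\|K\|<\rho$ and $|\BB|<\rho$, and by ($\dagger$) every $K$-saturated open set is a union of members of $\BB$.

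If $B\in\BB$ and $B\subseteq O_tK$, then $B\subseteq O_tK(B,\mathcal F)$, so $B\subseteq c_\rho(O_t)$ by \eqref{e:witness}. Hence $O_tK\subseteq c_\rho(O_t)$. The other inclusion holds by definition.

(2) Fix $\mathcal F$. Let $R$ be the set of all coordinates of minimal elements of the sets $U(B,\mathcal F)$, $B\in\BB$. Then $|R|<\rho$. The set $c_\rho(O_t)$ is determined by the members of $\BB$ that it contains, and hence by the $k$ initial segments $\{r\in R:r\leq t_j\}$, $1\leq j\leq k$. The well-ordered set $R$ has fewer than $\rho$ initial segments. So each family contributes fewer than $\rho$ sets, and (2) follows by regularity.
\end{proof}

The next lemma schedules the recursion so that it can pass through singular cardinals.

\begin{lemma}\label{l:book}
Let $\kappa>\omega_2$ be a cardinal and $T$ a non-empty set with $|T|\leq\kappa$. For each regular $\rho$ with $\omega_2<\rho\leq\kappa$, let $T_\rho\subseteq T$ satisfy $|T_\rho|<\rho$. Put $\lambda_\alpha=\max\{|\alpha|,\omega_2\}$. Then $T$ is the union of a continuous increasing chain $(A_\alpha)_{\alpha<\kappa}$ such that $A_0=T_{\omega_3}$ and, for every $\alpha<\kappa$,
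\[
|A_\alpha|\leq\lambda_\alpha,\qquad T_\rho\subseteq A_\alpha\ \text{ for some regular $\rho$ with }\lambda_\alpha<\rho\leq\kappa.
\]
\end{lemma}

\begin{proof}
For a large regular $\theta$, take a continuous increasing chain $(M_\alpha)_{\alpha<\kappa}$ of elementary submodels of $H(\theta)$ with $|M_\alpha|=\lambda_\alpha$ and $\alpha\cup\omega_2\subseteq M_\alpha$. We require $M_0$ to contain $\kappa$, a surjection $\kappa\to T$ and the map $\rho\mapsto T_\rho$. Since $\lambda_\alpha\subseteq M_\alpha$, every element of $M_\alpha$ of cardinality at most $\lambda_\alpha$ is a subset of $M_\alpha$.

Let $\rho\leq\kappa$ be the least cardinal in $M_\alpha$ that exceeds $\lambda_\alpha$. If $X\in M_\alpha$ and $|X|<\rho$, then $|X|\in M_\alpha$, so $|X|\leq\lambda_\alpha$ and $X\subseteq M_\alpha$. If $\rho$ were singular, we could apply this to a cofinal set of cardinals below $\rho$, contradicting the choice of $\rho$. So $\rho$ is regular, and $T_\rho\subseteq M_\alpha$. For $\alpha=0$ we have $\rho=\omega_3$. It remains to put $A_0=T_{\omega_3}$ and $A_\alpha=T\cap M_\alpha$ for $\alpha>0$.
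\end{proof}

\noindent{\bf Proof of Theorem B.}
Suppose that $\kappa=w(G)$ is uncountable. Any member of $\NN$ then has weight $\kappa$. By Fact \ref{f:card}(2) and homogeneity, there is a set $S\subseteq G\setminus\{e\}$ of size $\min\{\kappa,\omega_2\}$ such that each identity neighborhood contains all but finitely many points of $S$. Let $N_s$ be the closed normal subgroup generated by $s\in S$. Each $L\in\NN$ is a $G_\delta$-set, so it contains $N_s$ for all but countably many $s$. By Fact \ref{f:card}(1):
\begin{enumerate}
\item[(S1)] each identity neighborhood contains $N_s$ for all but countably many $s\in S$;
\item[(S2)] each $g\neq e$ belongs to $N_s$ for only countably many $s\in S$.
\end{enumerate}
By (S1), it suffices to find a dense subgroup $H$ with $H\cap N_s=\{e\}$ for uncountably many $s$.

If $\kappa\leq\omega_2$, Fact \ref{f:card}(3) gives a dense subgroup of size less than $\kappa$, and this subgroup works by (S2). From now on $\kappa>\omega_2$, so $|S|=\omega_2$. Let $\Lambda$ be the set of regular cardinals $\rho$ with $\omega_2<\rho\leq\kappa$.

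\medskip
\noindent\textbf{Step 1. Derived open sets.}
For a word $v$ in $n$ variables and $s\in S$, consider the open sets
\[
O_v=\{x\in G^n:v(x)\neq e\},\qquad O_{v,s}=\{x\in G^n:v(x)\notin N_s\}.
\]
We use two kinds of operations on open sets. The first is $c_\rho$, for $\rho\in\Lambda$. The second is \emph{substitution} of $e$ in a given coordinate, which sends $O\subseteq G^m$ to
\[
\{(x_1,\dots,x_{m-1}):(x_1,\dots,x_{j-1},e,x_j,\dots,x_{m-1})\in O\}.
\]
A \emph{term} $\tau$ is a word $v$ together with a finite sequence of operations that can be applied successively to subsets of $G^n$. Let $O^\tau$ and $O^\tau_s$ be the open sets that these operations produce from $O_v$ and $O_{v,s}$.

The \emph{pattern} of $\tau$ is what remains when the values of the subscripts $\rho$ are forgotten. There are countably many patterns. The terms of a fixed pattern are indexed by some $\Lambda^k$. The corresponding sets $O^\tau$ form an antitone family, and so do the sets $O^\tau_s$ for each fixed $s$. This gives at most $\omega_2$ antitone families in all. For each $\rho\in\Lambda$, let $K^\rho$ be the subgroup that Lemma \ref{l:key} provides for their union. Then, for each set $O$ of the form $O^\tau$ or $O^\tau_s$ and each compact normal $K$,
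\begin{equation}\label{e:stable}
OK=c_\rho(O)\quad\text{whenever }K\leq K^\rho\text{ and }\|K\|<\rho.
\end{equation}

\medskip
\noindent\textbf{Claim.} For each $x\in G^m$, at most $\omega_1$ elements $s\in S$ satisfy $x\in O^\tau\setminus O^\tau_s$ for some term $\tau$.

\begin{proof}
We first show, by induction on the number of operations in $\tau$, that
\[
b_\tau(x)=\{s\in S:x\notin O^\tau_s\}
\]
is countable for every $x\in O^\tau$. With no operations, this is (S2). Substitution clearly preserves the property. Let $\tau'$ be $\tau$ followed by $c_\rho$, and let $x\in O^{\tau'}=O^\tau K^\rho$. Choose $y\in O^\tau$ with $x\in yK^\rho$. Since $O^{\tau'}_s=O^\tau_sK^\rho$ for all $s$, we have $b_{\tau'}(x)\subseteq b_\tau(y)$. This completes the induction.

If the Claim fails, there are distinct $s_\xi$ ($\xi<\omega_2$) and terms $\tau_\xi$ of a single pattern with $x\in O^{\tau_\xi}$ and $s_\xi\in b_{\tau_\xi}(x)$. Every $\omega_2$-sequence of ordinals has a non-decreasing subsequence of length $\omega_2$. Applying this to each coordinate in turn, we may assume that the indices of the $\tau_\xi$ are non-decreasing in $\Lambda^k$. Then the sets $b_{\tau_\xi}(x)$ increase with $\xi$. So the countable set $b_{\tau_{\omega_1}}(x)$ contains $s_\xi$ for all $\xi<\omega_1$, which is absurd.
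\end{proof}

\noindent\textbf{Step 2. The first generators.}
Put $K_0=K^{\omega_3}$. Since $\|K_0\|\leq\omega_2\leq2^{\omega_1}$, there is a map $f_0:\omega_1\to G$ whose range is dense modulo $K_0$. Apply the Claim to every finite tuple from this range, including the empty tuple, and remove the resulting elements from $S$. The remaining set $S'$ has size $\omega_2$. Let
\[
\PP=\{(O^\tau,O^\tau_s):\tau\text{ a term},\ s\in S'\}.
\]
By the choice of $S'$,
\begin{equation}\label{e:base}
x\in O\ \Longrightarrow\ x\in O'\qquad\text{for all $(O,O')\in\PP$ and all tuples $x$ from the range of $f_0$.}
\end{equation}

For $\rho\in\Lambda$, let $\PP_\rho\subseteq\PP$ consist of the pairs obtained from a member of $\PP$ by applying, to both entries, $c_\rho$ and then any number of substitutions. The entries of these pairs are $K^\rho$-saturated, and $|\PP_\rho|<\rho$ by Lemma \ref{l:key}(2). Choose a non-empty $\NN_\rho\subseteq\NN$ with $|\NN_\rho|<\rho$ and $\bigcap\NN_\rho=K^\rho$, and put $T_\rho=\PP_\rho\sqcup\NN_\rho$.

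Let $T\subseteq\PP\sqcup\NN$ consist of the members of all $T_\rho$, all pairs $(O_v,O_{v,s})$ with $s\in S'$, and at most $\kappa$ members of $\NN$ with trivial intersection. Take the chain $(A_\alpha)_{\alpha<\kappa}$ of Lemma \ref{l:book}, and put
\[
P_\alpha=\bigcap(A_\alpha\cap\NN).
\]
These subgroups form a continuous decreasing chain with trivial intersection. Moreover, $P_0=K_0$ and $\|P_\alpha\|\leq\lambda_\alpha$.

\medskip
\noindent\textbf{Step 3. The recursion.}
A \emph{condition} is a pair $(K,f)$, where $K$ is a compact normal subgroup and $f$ maps a set of indices into $G$. It describes a family of generators specified modulo $K$. A condition $(K',f')$ \emph{extends} $(K,f)$ if $K'\leq K$, and $f'(i)$ is defined and lies in $f(i)K$ for all $i\in\operatorname{dom}f$. By compactness, a well-ordered chain of successive extensions $(K_\xi,f_\xi)$ has a common extension with subgroup $\bigcap_\xi K_\xi$ and domain $\bigcup_\xi\operatorname{dom}f_\xi$. We call it a \emph{limit} of the chain.

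A \emph{requirement} is a triple $(O,O',\mathbf i)$, where $(O,O')\in\PP$ and $\mathbf i$ is a tuple of distinct indices of the matching length. A condition $(K,f)$ whose domain contains these indices \emph{meets} it if
\[
f(\mathbf i)\notin OK\qquad\text{or}\qquad f(\mathbf i)K\subseteq O'.
\]
A requirement that has been met stays met in every extension.

We construct a chain of conditions $(K_\alpha,f_\alpha)$, $\alpha<\kappa$, such that:
\begin{enumerate}[(i)]
\item $K_\alpha\leq P_\alpha$, $\|K_\alpha\|\leq\lambda_\alpha$ and $|\operatorname{dom}f_\alpha|\leq\lambda_\alpha$;
\item $(K_\alpha,f_\alpha)$ meets every requirement whose pair is in $A_\alpha$ and whose indices are in $\operatorname{dom}f_\alpha$;
\item the range of $f_\alpha$ generates a dense subgroup modulo $P_\alpha$.
\end{enumerate}
The condition $(K_0,f_0)$ has these properties. Here (ii) follows from \eqref{e:base}, because the pairs in $\PP_{\omega_3}$ are $K_0$-saturated. At a limit ordinal we take a limit of the chain. Then (i) and (ii) follow from continuity, and (iii) from ($\dagger$).

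Now let $(K_\alpha,f_\alpha)$ be given, and fix $\rho>\lambda_\alpha$ in $\Lambda$ with $T_\rho\subseteq A_\alpha$. Thus $P_\alpha\leq K^\rho$ and $\PP_\rho\subseteq A_\alpha$. First replace $K_\alpha$ by $K_\alpha\cap P_{\alpha+1}$, and add at most $\lambda_\alpha$ \emph{new} indices whose values lie in $P_\alpha$ and are dense in $P_\alpha$ modulo $P_{\alpha+1}$. In every further extension, (iii) holds for $\alpha+1$ and the values at the new indices stay in $P_\alpha\leq K^\rho$.

There are at most $\lambda_\alpha$ requirements to meet for (ii) at $\alpha+1$. We handle them one at a time, taking limits at limit steps. Each step will intersect the current subgroup with at most one member of $\NN$. So the current condition $(K,f)$ always has $\|K\|\leq\lambda_\alpha<\rho$ and $K\leq K^\rho$.

Let $(O,O',\mathbf i)$ be the next requirement. If $f(\mathbf i)\notin OK$, it is already met. Otherwise $f(\mathbf i)\in c_\rho(O)$ by \eqref{e:stable}. Let $\mathbf j$ be $\mathbf i$ with the new indices deleted. Let $(Q,Q')\in\PP_\rho$ be obtained from $(c_\rho(O),c_\rho(O'))$ by substituting $e$ at the positions of the new indices. The sets $c_\rho(O)$ and $c_\rho(O')$ are $K^\rho$-saturated, and the values at new indices lie in $K^\rho$. Hence
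\[
f(\mathbf i)\in c_\rho(O)\iff f(\mathbf j)\in Q,\qquad
f(\mathbf i)\in c_\rho(O')\iff f(\mathbf j)\in Q'.
\]
In particular $f(\mathbf j)\in Q$. The requirement $(Q,Q',\mathbf j)$ was met at stage $\alpha$, so $f(\mathbf j)\in Q'$. Therefore $f(\mathbf i)\in c_\rho(O')\subseteq O'K$.

Choose $y\in O'\cap f(\mathbf i)K$, and then $L\in\NN$ with $yL\subseteq O'$. Replace $K$ by $K\cap L$ and $f(\mathbf i)$ by $y$, which is possible because the indices in $\mathbf i$ are distinct. This extension meets the requirement, and the construction is complete.

\medskip
Finally, let $(\{e\},f)$ be a limit of the whole chain, and let $H$ be generated by the range of $f$. By (iii) and ($\dagger$), $H$ is dense. Write any $h\in H\setminus\{e\}$ as $h=v(f(\mathbf i))$, with $\mathbf i$ a tuple of distinct indices. Then $f(\mathbf i)\in O_v$. For each $s\in S'$ the requirement $(O_v,O_{v,s},\mathbf i)$ is met, so $h\notin N_s$. Thus $H\cap N_s=\{e\}$ for all $s\in S'$. \qed

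\section{Proof of Theorem C}\label{s:C}

We need the classical structure theory and a theorem of Breuillard and Gelander.

\begin{fact}\label{f:struct}(see \cite{Iw,MZ})
Let $G$ be a locally compact group with $G/c(G)$ compact.
\begin{enumerate}
\item Every identity neighborhood contains a compact normal subgroup $L$ such that $G/L$ is a Lie group.
\item $G$ has a maximal compact subgroup $E$ such that $G=E\,c(G)$ and $E\cap c(G)$ is connected.
\end{enumerate}
\end{fact}

\begin{fact}\label{f:BG}\cite[Theorem 7.4 of the arXiv version]{BG}
Let $\Gamma$ be a finitely generated linear group and $\Delta$ a subgroup of finite index. If a non-trivial reduced word is identically $e$ on a product of cosets $\gamma_1\Delta\times\dots\times\gamma_n\Delta$, then $\Gamma$ is virtually solvable.
\end{fact}

\begin{proposition}\label{p:nonsolv}
Let $G$ be a locally compact group with $c(G)$ not solvable. There is an identity neighborhood $V$ such that $v^{-1}(N)$ is nowhere dense for every closed normal subgroup $N\subseteq V$ and every non-trivial reduced word $v$.
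\end{proposition}

\begin{proof}
Put $C=c(G)$. Compact subgroups of connected solvable Lie groups are abelian. So, if all Lie quotients of $C$ were solvable, Fact \ref{f:struct}(1) would show that the compact normal subgroups of $C$ are abelian, and then that $C$ is solvable. Hence $C$ has a closed normal subgroup $M$ such that $S=C/M$ is a connected simple Lie group with trivial center. Such a group is also simple as an abstract group.

We first note that no non-trivial reduced word is identically $e$ on a non-empty open subset of a power of $\Aut(S)$. Indeed, $\Aut(S)$ is a linear Lie group whose identity component $\Inn(S)$ has finite index. By analyticity, such a word would be identically $e$ on a product of cosets of $\Inn(S)$. Let $\Gamma$ be generated by representatives of these cosets and by a free subgroup of rank two of $\Inn(S)$, which exists by \cite{Ep}. Then $\Gamma$ and $\Delta=\Gamma\cap\Inn(S)$ contradict Fact \ref{f:BG}.

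Choose $V$ so that the image of $V\cap C$ in $S$ contains no non-trivial subgroup. If $N\subseteq V$ is closed and normal, then $[N,C]\subseteq N\cap C\subseteq M$. So $N$ normalizes $M$ and acts trivially on $C/M$.

Let $v=x_{i_m}^{\varepsilon_m}\cdots x_{i_1}^{\varepsilon_1}$ be a non-trivial reduced word in $n$ variables, with $\varepsilon_l=\pm1$. Suppose that $t=(t_1,\dots,t_n)$ is an interior point of the closed set $v^{-1}(N)$. Put
\[
M_0=M,\qquad M_l=t_{i_l}^{\varepsilon_l}M_{l-1}t_{i_l}^{-\varepsilon_l}\quad(1\leq l\leq m).
\]
Then $M_m=M$. For each $M'$ in the finite set $\Omega=\{M_0,\dots,M_m\}$, fix an identification of $C/M'$ with $S$. The members of $\Omega$ are distinct normal subgroups of $C$ with non-abelian simple quotients. So the map $C\to\prod_{M'\in\Omega}C/M'$ is onto, and it is open because $C$ is $\sigma$-compact.

Put $u_l=(i_l,M_{l-1})$ if $\varepsilon_l=1$, and $u_l=(i_l,M_l)$ if $\varepsilon_l=-1$. Let $J=\{u_1,\dots,u_m\}$. For $u=(i,M')\in J$ and $a\in C^n$, conjugation by $t_ia_i$ induces an isomorphism $C/M'\to C/t_iM't_i^{-1}$, which we regard as an element $\varphi_u(a)$ of $\Aut(S)$. It equals $\varphi_u(e)$ composed with the inner automorphism given by $a_iM'$. Hence $a\mapsto(\varphi_u(a))_{u\in J}$ is an open map $C^n\to\Aut(S)^J$.

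The element $v(t_1a_1,\dots,t_na_n)$ acts on $C/M$ as $\varphi_{u_m}(a)^{\varepsilon_m}\cdots\varphi_{u_1}(a)^{\varepsilon_1}$. For $a$ near $e$ this element lies in $N$, so it acts trivially. Thus the word $y_{u_m}^{\varepsilon_m}\cdots y_{u_1}^{\varepsilon_1}$ is identically $e$ on a non-empty open subset of $\Aut(S)^J$. This word is reduced because $v$ is, and we have a contradiction.
\end{proof}

The finite supplement in the next proof is obtained by a cohomological argument familiar from algebraic groups (cf.\ \cite{BS}).

\begin{proposition}\label{p:solv}
Let $G$ be a second countable locally compact group in which $c(G)$ is solvable and has finite index. If $G$ is \DLM, then it is a Lie group.
\end{proposition}

\begin{proof}
Put $C=c(G)$ and $m=[G:C]$, and take $E$ as in Fact \ref{f:struct}(2). The compact connected solvable group $A=E\cap C$ is abelian and divisible. Since $m$ annihilates $H^2(E/A,A)$ and $mA=A$, the class of the abstract extension $E$ comes from $H^2(E/A,A[m])$. So $E$ has a subgroup $E_1$ with $E_1A=E$ and $E_1\cap A=A[m]$. The group $E_1$ is locally finite, so it contains a finite subgroup $F$ with $FC=G$.

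Suppose that $G$ is not a Lie group. Take a compact normal subgroup $L_0\leq C$ of $G$ with $G/L_0$ a Lie group. Then $L_0$ is not a Lie group. By maximality of $E$ we have $L_0\leq A$, so $L_0$ is abelian. The connected group $C$ acts trivially on the discrete dual of $L_0$, so it centralizes $L_0$. By Fact \ref{f:three}, $L_0$ has an infinite profinite subgroup. The product $N$ of its finitely many conjugates is an infinite profinite normal subgroup of $G$.

Let $v$ be a word in $n$ variables and $Y=t_1C\times\dots\times t_nC$, with all $t_i\in F$. Suppose that $Y\cap v^{-1}(N)$ has non-empty interior. If $L\supseteq N$ is compact and normal with $G/L$ a Lie group, then $Y$ maps onto a component of $(G/L)^n$, and analyticity gives $v(Y)\subseteq L$. The intersection of all such $L$ is $N$, so $v(Y)\subseteq N$. Since $Y$ is connected, $v$ is constant on $Y$, with value $v(t_1,\dots,t_n)\in F$.

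It follows that $v^{-1}(N\setminus F)$ is nowhere dense for every $v$. By Lemma \ref{l:baire}, there is a dense subgroup $H$ with $H\cap N\subseteq F$. Each open subgroup of $N$ has finitely many conjugates, so $N$ has arbitrarily small open subgroups that are normal in $G$. They are non-trivial, and the sufficiently small ones meet $H$ trivially. So $H$ is not locally essential, a contradiction.
\end{proof}

\noindent{\bf Proof of Theorem C.}
(1) If $G$ has no small normal subgroups, then all its subgroups are locally essential, so $G$ is \DLM. Conversely, let $G$ be \DLM. By Theorem B, it is second countable. Take $V$ from Proposition \ref{p:nonsolv}, and a countable base of identity neighborhoods $V_k\subseteq V$. Suppose that each $V_k$ contains a non-trivial closed normal subgroup $N_k$. By Proposition \ref{p:nonsolv}, Lemma \ref{l:baire} applies to $Z=\bigcup_k(N_k\setminus\{e\})$. It yields a dense subgroup that is not locally essential, a contradiction.

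(2) The implications (c)$\Rightarrow$(a)$\Rightarrow$(b) hold for every topological group. Assume (b). The group $G$ is $\sigma$-compact, so it is second countable by Theorem B. If $c(G)$ is not solvable, then $G$ is a Lie group by (1) and Fact \ref{f:struct}(1). Otherwise $c(G)$ has finite index, and Proposition \ref{p:solv} applies. \qed

\section{Dense minimality vs hereditary minimality in abelian groups}\label{s:D}

We use two known theorems.

\begin{fact}\label{f:DS}\
\begin{enumerate}
\item (Prodanov--Stoyanov, see \cite{DPS}) The completion of a minimal abelian group is compact.
\item (Dikranjan--Stoyanov \cite{DS}) Let $F_p$ denote a finite abelian $p$-group. The hereditarily minimal abelian groups are the subgroups of the groups $\Z_p$, the sums $\bigoplus_pF_p$ with the product topology, and the groups $R\times F_p$ with $R\leq\Z_p$ of rank one. All subgroups of these groups are totally minimal.
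\end{enumerate}
\end{fact}

For the rest of this section, $G$ is a densely minimal abelian group, $K$ is its compact completion, and $X=\widehat K$. Put $\sigma=r_0(G)$ and $\delta=r_0(X)$. A subgroup of $G$ is dense exactly when no non-zero $\xi\in X$ vanishes on it. Every dense subgroup of $G$ is essential in $K$, and so contains $K[p]$ for all primes $p$.

Since divisible groups are injective, a divisible quotient of a subgroup of $X$ is also a quotient of $X$. In particular, if $\delta$ is infinite, then $X$ maps onto $\Z(2^\infty)^{(\delta)}$. Then $K$ contains $\Z_2^\delta$, and $G$ meets each factor non-trivially. Thus
\begin{equation}\label{e:delta}
\delta\text{ is finite}\quad\text{or}\quad\delta\leq\sigma.
\end{equation}

\begin{lemma}\label{l:infrank}
If $\sigma$ is infinite, then $K\cong\Z_p$ for some prime $p$.
\end{lemma}

\begin{proof}
Let $N\leq K$ be a copy of some $\Z(p)$ or $\Z_p$, and put $B=G\cap N$. Then $|B|\leq\sigma$. We claim that $r_0(G/B)<\sigma$.

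Suppose not. Choose a free subgroup $X_0\leq X$ with $X/X_0$ torsion. By \eqref{e:delta}, $|X_0|\leq\sigma$. Lemma \ref{l:avoid} gives $H\leq G$ such that $H\cap N=0$, $G/H$ is divisible, and no non-zero member of $X_0$ vanishes on $H$. If $\xi\in X$ vanishes on $H$, then $\xi$ must have finite order. So $\xi(G)$ is finite and divisible, and $\xi=0$. Thus $H$ is dense but not essential, which proves the claim.

The claim rules out $N\cong\Z(p)$, so $K$ is torsion-free. Hence $K$ is a product of copies of $\widehat\Q$ and of groups $\Z_p$. The claim also rules out two subgroups $N\cong\Z_p$ and $N'\cong\Z_q$ with $N\cap N'=0$, since $G$ would embed in $G/(G\cap N)\times G/(G\cap N')$. As $\widehat\Q$ contains $\Z_2\times\Z_3$, the product has a single factor, which is some $\Z_p$.
\end{proof}

For a prime $p$, put $Y_p=\{\xi\in X:\xi(G)\subseteq\Z(p^\infty)\}$. The torsion part of $Y_p$ is the $p$-primary component $X_p$ of $X$. Evaluating at the points of $G$ shows that the sum of the subgroups $Y_p$ is direct.

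\begin{lemma}\label{l:star}
If $D\leq G$ and no non-zero member of $Y_p$ vanishes on $D$, then $K[p]\subseteq D$.
\end{lemma}

\begin{proof}
Suppose that $x\in K[p]\setminus D$. Since $x\in G$, there is an abstract homomorphism $\varphi:G\to\Z(p^\infty)$ with $\varphi(D)=0$ and $\varphi(x)\neq0$. Any $\xi\in X$ vanishing on $\ker\varphi$ lies in $Y_p$ and vanishes on $D$, so $\xi=0$. Thus $\ker\varphi$ is dense and does not contain $K[p]$, a contradiction.
\end{proof}

\begin{lemma}\label{l:finrank}
If $\sigma$ is finite, then $K=\prod_pK_p$, where each $K_p$ is $F_p$ or $\Z_p\times F_p$ for a finite $p$-group $F_p$. The second case occurs for only finitely many $p$.
\end{lemma}

\begin{proof}
By \eqref{e:delta}, $\delta$ is finite. Hence $Y_p/X_p$ is countable for all $p$, and $Y_p=X_p$ for almost all $p$. By essentiality, $K$ contains $\Z_p$ for at most $\sigma$ primes. It contains no $\Z_p^2$. Indeed, $G\cap\Z_p^2$ would be countable, while $\Z_p^2$ has $\cont$ non-trivial closed subgroups with pairwise trivial intersections.

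Let $B_p$ be a basic subgroup of $X_p$. Thus $B_p$ is a direct sum of cyclic groups, it is pure in $X$, and $X_p/B_p$ is divisible. Since $X$ does not map onto $\Z(p^\infty)^2$, the group $X_p/B_p$ is $0$ or $\Z(p^\infty)$. By purity, $B_p$ has at most $\lambda=\dim X/pX$ cyclic summands.

Suppose that $\lambda$ is infinite. Then $|Y_p|\leq\lambda$, so Lemma \ref{l:star} applies to some $D$ with $|D|\leq\lambda$. But $K[p]$ is the dual of $X/pX$ and has size $2^\lambda$, a contradiction. So $B_p$ is finite, and $X_p$ is $B_p$ or $B_p\oplus\Z(p^\infty)$.

It remains to show that $X$ is torsion. Suppose not, and choose $p$ such that $Y_p=X_p$ and $K$ contains no $\Z_p$. Then $X_p$ is finite. Put $r=\dim X_p/pX_p$. The non-zero torsion-free group $X/t(X)$ is not $p$-divisible, since $\Z[1/p]$ maps onto $\Z(p^\infty)$. As $t(X)$ is pure, we get
\[
\dim K[p]=\dim X/pX\geq r+1.
\]
On the other hand, $G$ maps onto the finite group $\widehat{X_p}$, and hence so does some $r$-generated subgroup $D\leq G$. By Lemma \ref{l:star}, $K[p]\subseteq D$. So $\dim K[p]\leq r$, a contradiction.
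\end{proof}

\noindent{\bf Proof of Theorem D.}
Fact \ref{f:DS}(2) gives (a)$\Rightarrow$(b), and (b)$\Rightarrow$(c) is trivial. For (c)$\Rightarrow$(a), we show that $G$ is on the list in Fact \ref{f:DS}(2). By Lemma \ref{l:infrank}, we may assume that $\sigma$ is finite. Then $K$ is as in Lemma \ref{l:finrank}, and $Y_p=X_p$ for all $p$.

If $G$ is torsion, then essentiality gives $K_p=F_p$ for all $p$, and density gives $G=\bigoplus_pF_p$. So let $\sigma\geq1$. We shall use the fact that every $r$-generated abelian group $D$ satisfies
\begin{equation}\label{e:rank}
r_0(D)+\dim D[p]\leq r.
\end{equation}

Put $\pi=\{p:K_p\neq0\}$ and $r_p=\dim K/pK$. For $p\in\pi$, choose $r_p$ elements of $G$ that map to a basis of $K/pK$. After adding suitable elements of $pG$, we may assume that $\min\{r_p,\sigma\}$ of them are $\Z$-linearly independent. The subgroup they generate projects densely into $K_p$, so it contains $K[p]$ by Lemma \ref{l:star}. By \eqref{e:rank},
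\[
\min\{r_p,\sigma\}+\dim K[p]\leq r_p.
\]
This is impossible if $K_p$ is finite. Therefore $\pi$ is finite, and for all $p\in\pi$,
\begin{equation}\label{e:shape}
K_p=\Z_p\times F_p,\qquad\dim K[p]=r_p-1,\qquad\min\{r_p,\sigma\}=1.
\end{equation}

Now choose $p\in\pi$ with $r_p$ largest, and let $m=\prod_{q\in\pi}q$. The finite group $K/mK$ is generated by the images of $r_p$ elements of $G$, and these elements generate a dense subgroup $D$ of $K$. Since $D$ is essential, it contains $K[p]$ and satisfies $r_0(D)\geq|\pi|$. By \eqref{e:rank} and \eqref{e:shape}, $r_0(D)=1$ and $\pi=\{p\}$.

If $F_p=0$, then $G\leq\Z_p$. Otherwise $r_p\geq2$, so $\sigma=1$ by \eqref{e:shape}. Write $D=\langle d\rangle\oplus t(D)$. Then $K=\overline{\langle d\rangle}+t(D)$, and $\overline{\langle d\rangle}\cong\Z_p$ is torsion-free. Hence $F_p=t(D)\subseteq G$. So $G=(G\cap\Z_p)\times F_p$, and the first factor has rank one. \qed

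\section{Open questions and concluding remarks}\label{s:open}

Question 5.6 of \cite{XDST} concerns a \DLM\ locally compact group that is not totally disconnected. It asks whether, under the Hilbert--Smith Conjecture, all closed abelian subgroups of such a group are Lie groups. The answer is negative, independently of that conjecture.

\begin{example}\label{ex:solv}
Let $R$ be a connected solvable Lie group, $P=\SL(2,\Z_5)$ and $G=R\times P$. We show that $G$ is \DLM.

The group $P$ is perfect. Indeed, it is generated by elementary matrices, and each of these is the commutator of $\operatorname{diag}(2,1/2)$ with another one. So, if $H$ is dense in $G$ and $d$ is the derived length of $R$, the $d$-th derived subgroup of $H$ is a dense subgroup of $\{e\}\times P$.

A sufficiently small closed normal subgroup $N$ of $G$ lies in a torsion-free open subgroup of $\{e\}\times P$. If $N$ is non-trivial, its Lie algebra is a non-zero ideal of the simple algebra $\mathfrak{sl}_2(\Q_5)$. Then $N$ is open in $\{e\}\times P$, so it meets $H$ non-trivially. Thus $H$ is locally essential.

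The group $G$ contains $\Z_5$ and has arbitrarily small non-trivial closed normal subgroups. So non-solvability cannot be dropped from either part of Theorem C. Taking $R=\T$ gives a compact counterexample to the question above.
\end{example}

Theorems B and C do not classify the $\sigma$-compact \DLM\ groups that have a solvable identity component of infinite index. The basic case is the following.

\begin{question}
Which metrizable profinite groups are \DLM?
\end{question}

By Example \ref{ex:new}, Theorem B needs $\sigma$-compactness. We do not know whether the same is true of Theorem C(1).

\begin{question}
Let $G$ be a \DLM\ locally compact group with $c(G)$ not solvable. Must $G$ have no small normal subgroups?
\end{question}

\end{document}
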